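\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\ideal}{{\mathcal I}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\zar}{\operatorname{zar}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\em #2}}

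\begin{document}
\title[On the direct image theorem]{On the direct image theorem for globally defined semianalytic sets and its converses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acquistapace, Broglia and Fernando proved that an invariant proper holomorphic map between Stein spaces sends each semianalytic set definable by global holomorphic functions to a $C$-semianalytic set. We determine the role of the three hypotheses of this theorem.

The Stein hypothesis can be removed, and the image is again definable by global holomorphic data. In this form the theorem has a converse: on an irreducible Stein space with a regular real point, a map of rank $\geq2$ preserves definability only if it is proper.

We also classify, in all dimensions, the proper real analytic maps on $C$-analytic sets for which the definability hypothesis can be removed. If the source is irreducible and the image has dimension $\geq3$, then \emph{all $C$-semianalytic sets have $C$-semianalytic images if and only if, in a small enough complexification, only real points have real images}. Between connected manifolds of the same dimension, the maps of rank $\geq 3$ with this property are the finite coverings. For images of dimension $2$ the answer is different and depends on the curve germs that the map folds.
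\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $M$ be a real analytic manifold. After Cartan \cite{c}, the common zero set of finitely many functions of $\an(M)$ is called \emph{$C$-analytic}. Acquistapace, Broglia and Fernando \cite{abf} extended this notion to inequalities. A set $S\subset M$ is \emph{$C$-semianalytic} if near each point of $M$ it agrees with a finite union of sets $\{g_0=0,g_1>0,\ldots,g_r>0\}$, where the $g_i$ are analytic on all of $M$. This class is stable under the usual boolean and topological operations. It is not stable under proper analytic maps, whose images give all subanalytic sets \cite[Thm.1.5]{abf}.

The main theorem of \cite{abf} isolates a situation in which direct images behave well. Let $X,Y$ be reduced Stein spaces with anti-involutions $\sigma,\tau$ and fixed parts $X^\sigma,Y^\tau$. Call $S\subset X^\sigma$ \emph{$\Aa(X^\sigma)$-definable} if it has local descriptions as above in which the $g_i$ are invariant holomorphic functions on $X$. Let $F:X\to Y$ be a proper holomorphic map that is \emph{invariant}, that is, $F\circ\sigma=\tau\circ F$, and put
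$$
E:=\cl(F^{-1}(Y^\tau)\setminus X^\sigma).
$$
By \cite[Thm.1.1]{abf}, if $S$ is $\Aa(X^\sigma)$-definable, then $F(S)$ and $F(E\cap S)$ are $C$-semianalytic. If moreover $S$ is $C$-analytic and $F^{-1}(Y^\tau)=X^\sigma$, then $F(S)$ is $C$-analytic.

Fernando \cite[Thm.1.1]{fe} proved a version for amenable $C$-semianalytic sets under the same hypotheses. Much earlier, Galbiati \cite{g} had shown that a map with a proper complexification sends the complement of a $C$-analytic set to a semianalytic set, and Hironaka had pointed out the global nature of this image (see \cite[\S1]{abf}). Semi-proper complexifications are treated in \cite{fg}, and the local statement for finite maps appears in \cite[Rem.1.2]{abf} and \cite[Lem.5.3]{l}. All these results give sufficient conditions.

The theorem of \cite{abf} assumes that the spaces are Stein, that the complex map is proper and that the set is definable. Our purpose is to decide exactly how much of each assumption is needed.

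\subsection{Main results}

\subsubsection{Removing the Stein hypothesis}
A complex space may have few holomorphic functions, so we express definability through analytic subsets. Let $X$ be a reduced complex space with an anti-involution $\sigma$. A finite family $\Zz$ of invariant closed analytic subsets splits $X$ into \emph{atoms}: two points lie in the same atom if they belong to the same members of $\Zz$. We say that $\Zz$ is \emph{adapted} to $S\subset X^\sigma$ on an open set $U\subset X^\sigma$ if $S\cap A\cap U$ is open and closed in $A\cap U$ for each atom $A$. The set $S$ is \emph{$X$-definable at $x\in X^\sigma$} if some family is adapted to $S$ on a neighborhood of $x$. It is \emph{$X$-definable} if this holds at every point of $X^\sigma$.

If $X$ is Stein, this is the same as being $\Aa(X^\sigma)$-definable (Lemma \ref{def}). In general the class also contains the sets given by signs of invariant meromorphic functions, and their connected components.

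\begin{thm}[Direct image theorem]\label{direct}
Let $F:X\to Y$ be an invariant proper holomorphic map between arbitrary reduced complex spaces and let $S\subset X^\sigma$ be $X$-definable. Then $F(S)$ and $F(E\cap S)$ are $Y$-definable. In particular, if $Y$ is Stein, they are $\Aa(Y^\tau)$-definable $C$-semianalytic sets.
\end{thm}

The fibers of $F$ may now be any compact complex spaces. The conclusion has the same form as the hypothesis, so the theorem can be iterated. It is a global form of the result of Galbiati and Hironaka, and the proof uses only classical stratification theory. Most of our work goes into the converse statements below.

\subsubsection{Necessity of properness}

\begin{thm}\label{converse}
Let $X$ be an irreducible Stein space with $\Reg(X)\cap X^\sigma\neq\varnothing$ and let $F:X\to Y$ be an invariant holomorphic map of rank $\geq2$. If $F(S)$ is $Y$-definable for each compact $X$-definable set $S$, then $F$ is proper.
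\end{thm}

The bound on the rank is sharp: $z_1^2+z_2^2:\C^2\to\C$ preserves definability by Proposition \ref{crit}.

\subsubsection{Removing the definability hypothesis}
Now let $X\subset M$ be a $C$-analytic set, possibly singular and non-coherent, with its well reduced structure $\an_X$. Let $f:X\to N$ be a proper analytic map to a real analytic manifold. We say that $f$ \emph{preserves $C$-semianalytic sets} if $f(S)$ is $C$-semianalytic for every $C$-semianalytic $S\subset X$. This holds if and only if it holds on each irreducible component, so we may suppose that $X$ is irreducible.

We call $f$ \emph{real fibered} if its holomorphic extension $F$ to a small enough complexification $\widetilde X$ satisfies $F^{-1}(N)=X$. The name is borrowed from the algebraic notion of Kummer and Shamovich \cite{ks}. No properness or finiteness of $F$ is assumed.

\begin{thm}\label{main}
Let $X$ be irreducible and $\dim(f(X))\geq3$. The following are equivalent:
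\begin{itemize}
\item[(i)] $f$ preserves $C$-semianalytic sets.
\item[(ii)] The image of each $C$-analytic subset of $X$ is $C$-semianalytic.
\item[(iii)] The image of each $C$-analytic subset of $X$ is $C$-analytic.
\item[(iv)] $f_*\an_X$ is a coherent sheaf of $\an_N$-modules.
\item[(v)] $f$ extends to a proper holomorphic map $F$ between Stein complexifications such that $F^{-1}(N)=X$.
\item[(vi)] $f$ is real fibered.
\end{itemize}
\end{thm}

Thus, in this range, the definability hypothesis of \cite[Thm.1.1]{abf} can be dropped exactly when $E$ contains no real point. Moreover, the sufficient condition given there for $C$-analytic images is necessary, after shrinking the complexification. For manifolds we deduce the following.

\begin{cor}\label{manif}
Let $f:M\to N$ be a proper analytic map between connected manifolds with $\dim(f(M))\geq3$.
\begin{itemize}
\item[(i)] If $\dim(M)=\dim(N)$, then $f$ preserves $C$-semianalytic sets if and only if it is a local analytic diffeomorphism, hence a finite covering.
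\item[(ii)] $f$ sends all semianalytic sets to semianalytic sets if and only if each point of $M$ is isolated in its fiber under the complexification of $f$.
\end{itemize}
\end{cor}

\subsubsection{Images of small dimension}
A \emph{branch} is an irreducible germ of real analytic curve. We say that $f$ \emph{folds} a branch if it is not constant on it and sends its two half-branches onto the same half-branch. Write $\ol{S}^{\zar}$ for the smallest $C$-analytic set containing $S$. The next result completes the classification.

\begin{thm}\label{low}
Let $X$ be irreducible and denote $r:=\dim(f(X))$ and $W:=\ol{f(X)}^{\zar}$.
\begin{itemize}
\item[(i)] If $r\leq1$, then $f$ preserves $C$-semianalytic sets if and only if $\dim(W)=r$.
\item[(ii)] If $r=2$, then $f$ preserves $C$-semianalytic sets if and only if $\dim(X)=\dim(W)=2$ and all branches folded by $f$ lie in a $C$-analytic set $\Sigma\subsetneq X$ each of whose irreducible components is mapped into a $C$-analytic set of dimension $\leq1$.
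\end{itemize}
\end{thm}

For instance, the map $(x,y)\mapsto(x,y^3)$ and the blow-up of a point of $\R^2$ fold no branch, so they preserve $C$-semianalytic sets. They are not real fibered, so the bound $3$ in Theorem \ref{main} is sharp. By that theorem, their products with the identity of $\R$ do not preserve $C$-semianalytic sets.

\subsection{Structure of the article}
Section \ref{s2} collects the terminology, the basic properties of definable sets and two lemmas that produce global complex curves. Theorems \ref{direct} and \ref{converse} are proved in Section \ref{s3}. Section \ref{s4} is devoted to Theorem \ref{main} and Corollary \ref{manif}, and Section \ref{s5} to Theorem \ref{low}.

\section{Preliminaries on definable sets and global curves}\label{s2}

\subsection{General terminology}
Complex spaces are reduced, Hausdorff and second countable. Their analytic subsets are closed, and a \emph{curve} in a complex space is an analytic subset of pure dimension one. If $Z$ is irreducible, $\rk(F|_Z)$ is the maximal rank of $F$ on $\Reg(Z)$. It does not increase when $Z$ is replaced by an irreducible analytic subset, so $\dim(F(Z^\sigma))\leq\rk(F|_Z)$ if $Z$ and $F$ are invariant.

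An invariant irreducible analytic set $Z$ is \emph{real} if it has a regular point $a$ fixed by $\sigma$. In that case each analytic set that contains a neighborhood of $a$ in $Z^\sigma$ contains $Z$. We use freely the dimension theory, the curve selection lemma and the \L ojasiewicz inequality for subanalytic sets \cite{bm}.

\subsection{$C$-analytic sets}
We refer to \cite{c,wb} and \cite[\S2]{abf} for the following facts. By Grauert's embedding theorem we may always take $M=\R^m$ and $N=\R^\ell$, and by Cartan's Theorem B the map $f$ extends analytically to $\R^m$.

The space $\R^m$ has a basis of invariant Stein neighborhoods $\Omega\subset\C^m$. The complexification $\widetilde X\subset\Omega$ of a $C$-analytic set $X$ represents the smallest germ along $\R^m$ of a complex analytic set containing $X$. For $x\in X$ we have $\an_{\widetilde X,x}=\an_{\C^m,x}/\ideal(X)\an_{\C^m,x}$, where $\ideal(X)\subset\an(\R^m)$ is the ideal of $X$. We put $\Sing(X):=X\cap\Sing(\widetilde X)$ and $\Reg(X):=X\setminus\Sing(X)$. The real points of any analytic subset of $\Omega$ form a $C$-analytic set.

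If $X$ is irreducible, its proper $C$-analytic subsets have smaller dimension, and $\widetilde X$ has arbitrarily small irreducible representatives. We always choose one of these. Finally, closed real analytic sets of dimension $\leq1$ are coherent, hence $C$-analytic.

\subsection{Stratifications}\label{strat}
Let $X$ be a complex space with an anti-involution, $\Zz$ a finite family of invariant analytic subsets and $F$ an invariant holomorphic map on $X$. We will only stratify near a compact set. We therefore discard the irreducible components that miss it and assume that $\dim(X)$ is finite.

By \cite{w} there is a Whitney stratification of $X$ by connected complex manifolds with analytic closures, compatible with $\Zz$, such that $F$ has constant rank on each stratum. It is built by descending induction, removing at each stage an analytic set of smaller dimension. If we also remove the conjugate of that set, then $\sigma$ permutes the strata.

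A stratum $A$ that meets $X^\sigma$ is then invariant, $\cl(A)$ is real, and $A^\sigma$ is a manifold of dimension $\dim_\C(A)$. In an invariant local embedding the tangent spaces of $A^\sigma$ are the real parts of those of $A$. Hence the Whitney conditions pass to the manifolds $A^\sigma$. A relatively compact part of $X^\sigma$ embeds smoothly in a Euclidean space by a partition of unity, so the following two facts apply \cite[Part I, Ch.1]{gm}.
\begin{itemize}
\item The connected components of the strata satisfy the frontier condition.
\item (Thom's first isotopy lemma.) A proper map to a manifold that is a submersion on each stratum is locally trivial, by homeomorphisms that preserve the strata.
\end{itemize}

\begin{lem}\label{def}
\begin{itemize}
\item[(i)] Definable sets are stable under finite boolean operations, closure and inverse images by invariant holomorphic maps.
\item[(ii)] If $S$ is $X$-definable at $x$, then near $x$ it is contained in an invariant analytic subset of $X$ of dimension $\leq\dim(S)$.
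\item[(iii)] If $X$ is Stein, $S$ is $X$-definable at $x$ if and only if $S_x$ is the germ of an $\Aa(X^\sigma)$-definable set.
\end{itemize}
\end{lem}
\begin{proof}
Enlarging an adapted family keeps it adapted, and inverse images of adapted families are adapted. This settles boolean operations and inverse images.

Let $\Zz$ be adapted to $S$ on a relatively compact neighborhood $U$ of $x$ and stratify as above. Then $S\cap U$ is a union of connected components of the sets $A^\sigma\cap U$. By the frontier condition so is $\cl(S)\cap U$, and the skeleta of the stratification are adapted to $\cl(S)$ on $U$. This proves (i). For (ii) take the union of the closures of the finitely many strata that meet $S\cap U$.

In (iii), the zero sets of the functions describing $S_x$ form an adapted family. Conversely, the real part of each atom is $\Aa(X^\sigma)$-definable by Cartan's Theorem A. By \cite[Prop.3.5]{abf} the connected components of the germ of an $\Aa(X^\sigma)$-definable set are germs of $\Aa(X^\sigma)$-definable sets, and $S_x$ is a finite union of such components.
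\end{proof}

In particular, $S\subset\R^m$ is $C$-semianalytic if and only if for each $x\in\R^m$ it is $\Omega$-definable at $x$ for some invariant Stein neighborhood $\Omega$ of $\R^m$.

\subsection{Global curves}
An arc given by the curve selection lemma need not lie on a closed complex curve. The next two lemmas provide arcs that do.

\begin{lem}\label{select}
Let $W$ be an analytic subset of an open set of $\C^k$ and let $y\in W\cap\R^k$. Let $B\subset W\cap\R^k$ be subanalytic at $y$ with $\dim(B_y)=\dim_\C(W_y)=d\geq1$. Then there is an algebraic set $L\subset\C^k$ such that $\dim_\C((W\cap L)_y)=1$ and $y\in\cl((B\cap L)\setminus\{y\})$.
\end{lem}
\begin{proof}
Assume $y=0$. Choose a real linear map $\lambda:\C^k\to\C^d$ and a small closed ball $Q$ centered at $0$ such that $\lambda|_{W\cap Q}$ has finite fibers and vanishes only at $0$. The subanalytic set $\lambda(B\cap Q)\setminus\{0\}$ has dimension $d$ at $0$, so $0$ is adherent to its interior $O$ in $\R^d$.

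Take an analytic arc $\alpha$ with $\alpha(0)=0$ and $\alpha(t)\in O$ for $t>0$. For some $\mu$ and all small $t>0$, the distance from $\alpha(t)$ to $\R^d\setminus O$ is at least $t^\mu$. Thus we may replace $\alpha$ by a Taylor polynomial. Let $L$ be the inverse image under $\lambda$ of the algebraic curve $\alpha(\C)$. The points of $B\cap Q$ above $\alpha(t)$ belong to $L$ and tend to $0$ with $t$. As $\lambda$ is finite on $W_0$, the germ $(W\cap L)_0$ has dimension one.
\end{proof}

\begin{lem}\label{chain}
Let $X\subset\R^m$ be an irreducible $C$-analytic set of dimension $n\geq1$ and let $p\in X$. After shrinking $\Omega$, there are a closed ball $K\subset\R^m$ and an invariant analytic set $X'\subset\Omega\times\PP^q(\C)$, whose projection $\pi$ to $\Omega$ has image $\widetilde X$, such that:
\begin{itemize}
\item[(i)] $X'$ is smooth of dimension $n$ at the points of $\pi^{-1}(K)$, and $\pi:X'\to\widetilde X$ is an isomorphism over a neighborhood of $K\cap\Reg(X)$.
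\item[(ii)] For each $p'\in\pi^{-1}(p)$ there are a curve $\Gamma\subset X'$ and a compact connected set $\Lambda\subset\Gamma\cap\pi^{-1}(K)$ that contains $p'$ and a non-trivial arc $R\subset\pi^{-1}(\Reg(X))$.
\end{itemize}
\end{lem}
\begin{proof}
\step{1}{Choice of $K$.}
Let $\nu$ be the normalization of $\widetilde X$. The real analytic set $\nu^{-1}(X)$ is connected (compare \cite[Thm.1.2]{fe}). Otherwise, as $\nu$ is proper, all small representatives of $\widetilde X$ would have a disconnected normalization and would be reducible. Join each point of $\nu^{-1}(p)$ to a point above $\Reg(X)$ by a path in $\nu^{-1}(X)$. Let $K$ be a ball whose interior contains the images of these paths.

\step{2}{Construction of $X'$.}
Let $A$ be the localization of $\an(\R^m)$ at the functions without zeros in $K$. We claim: \emph{$A$ is excellent.}

By compactness and sums of squares, the maximal ideals of $A$ correspond to the points $x\in K$. The local rings $\an(\R^m)_{\mathfrak m_x}$ are regular of dimension $m$, and their homomorphisms to $\an_{\R^m,x}$ are regular and faithfully flat \cite[VIII.4.4]{abr}. The ring of germs along $K$ is noetherian \cite{fr}. So each ideal $\mathfrak a$ of $A$ has finitely many elements that generate $\mathfrak a\an_{\R^m,x}$ for all $x\in K$, and by faithful flatness they generate $\mathfrak a$. Thus $A$ is a regular noetherian ring whose maximal ideals have height $m$ and residue field $\R$. It contains the coordinates and is stable under the partial derivatives, so it is excellent by \cite[Thm.102]{m}.

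An integral noetherian excellent scheme of characteristic zero has a regular blow-up with center in its singular locus \cite[Thm.1.1]{te}. Apply this to $B:=A/\ideal(X)A$ and let $u_0,\ldots,u_q\in\an(\R^m)$ generate the ideal of the center. Shrink $\Omega$ so that the $u_i$ extend to it, and let $X'$ be the blow-up of $\widetilde X$ along $(u_0,\ldots,u_q)$.

For $x\in X\cap K$ the homomorphism $B\to\an_{\widetilde X,x}$ is regular, so the corresponding blow-up of $\operatorname{Spec}\an_{\widetilde X,x}$ is regular. Its completed local rings at the closed points are those of $X'$ at the points above $x$. If $x\in\Reg(X)$, then $B$ is regular at $x$ by faithful flatness, so some $u_i(x)\neq0$. This proves (i).

\step{3}{Paths on curves.}
Put $P:=\pi^{-1}(X\cap\Int(K))$. Near $P$ the map $\pi$ factors through $\nu$ by a proper surjection, whose fibers are connected by Zariski's main theorem. By Step 1 the connected component of $p'$ in $P$ contains a point above $\Reg(X)$.

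Call two points of $P$ \emph{equivalent} if they are equal or are joined by a path in $P$ that lies on a curve of $X'$. We claim: \emph{the equivalence classes are open in $P$.} Consider
$$
T:=\{(x,\xi,\eta):\ (x,\xi),(x,\eta)\in X'\},\qquad\sigma'(x,\xi,\eta):=(\ol x,\ol\eta,\ol\xi).
$$
The projection $T\to X'$ that forgets $\eta$ identifies $T^{\sigma'}$ with $\pi^{-1}(X)$. It is proper, so by Remmert's Theorem it is enough to find paths on curves of $T$.

Near $b\in P$ use the same standard affine chart for $\xi$ and $\eta$. In the coordinates $x$, $(\xi+\eta)/2$, $(\xi-\eta)/(2\sqrt{-1})$ the map $\sigma'$ is the usual conjugation. Algebraic subsets of this chart have analytic closures in $\Omega\times\PP^q(\C)\times\PP^q(\C)$. Stratify $T$ as in \ref{strat}. The part of $T^{\sigma'}$ in a small ball around $b$ is a finite union of connected semianalytic manifolds $D$, each open in the real part of a stratum $\widetilde D$. Those adherent to $b$ cover a neighborhood of $b$.

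Any two close points of $D$ are equivalent. Indeed, take a real linear projection that is a local chart of $\widetilde D$ and lift the segment between their images. The lifted arc lies on a one-dimensional component of the inverse image in $\cl(\widetilde D)$ of a complex line. Hence all points of $D$ are equivalent. If $b\in\cl(D)\setminus D$, Lemma \ref{select} applied to $D\subset\cl(\widetilde D)$ and the curve selection lemma give an arc from $b$ into $D$ that lies on a curve of $T$. The claim follows.

Consequently $p'$ is equivalent to a point above $\Reg(X)$. Prolonging the path by a short lifted segment $R$, we obtain (ii).
\end{proof}

\section{Images of definable sets under holomorphic maps}\label{s3}

\subsection{A criterion}
We show first that the only obstruction to a direct image theorem comes from the images of analytic subsets.

\begin{prop}\label{crit}
Let $F:X\to Y$ be an invariant holomorphic map such that $f:=F|_{X^\sigma}$ is proper. The following are equivalent:
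\begin{itemize}
\item[(a)] $f(S)$ is $Y$-definable for each $X$-definable set $S$.
\item[(b)] For each real irreducible analytic set $Z\subset X$, the image $F(Z)$ is contained in an invariant analytic subset of $Y$ of dimension $\leq\rk(F|_Z)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) $\Longrightarrow$ (b). Pick $a\in\Reg(Z)\cap X^\sigma$. By Lemma \ref{def}(ii), near $f(a)$ the set $f(Z^\sigma)$ lies in an invariant analytic set $W\subset Y$ of dimension $\leq\rk(F|_Z)$. Then $F^{-1}(W)$ contains a neighborhood of $a$ in $Z^\sigma$, so it contains $Z$.

(b) $\Longrightarrow$ (a). Fix $y\in Y^\tau$. As $f$ is proper, there are a relatively compact open neighborhood $V$ of $y$ in $Y^\tau$ and a family $\Zz$ adapted to $S$ on $f^{-1}(V)$. We prove by induction on $d$: \emph{if $W\subset Y$ is an invariant analytic set of dimension $d$, then $f(S)\cap W$ is $Y$-definable at $y$.} The union of the irreducible components of $Y$ through $y$ then gives (a). The induction starts with $W=\varnothing$.

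Stratify $F^{-1}(W)$ as in \ref{strat}, compatibly with $\Zz$. Only finitely many strata meet $f^{-1}(V)$, and their closures are real. By (b) there is an invariant analytic set $W'\subset W$ of dimension $<d$ such that
\begin{equation}\label{small}
f(A^\sigma)\cap V\subset W'\quad\text{for each stratum $A$ with }\rk(F|_A)<d.
\end{equation}
Add to $W'$ the singular set of $W$ and its components of dimension $<d$.

The set $V':=(V\cap W)\setminus W'$ is a real manifold of dimension $d$, possibly empty. The map $f:f^{-1}(V')\to V'$ is proper, and by \eqref{small} it is a submersion on each real stratum. The set $S\cap f^{-1}(V')$ is a union of connected components of the strata of $f^{-1}(V')$. By Thom's isotopy lemma $f(S)\cap V'$ is open and closed in $V'$. By induction some family is adapted to $f(S)\cap W'$ near $y$. Adding $W$ and $W'$ to it, we get a family adapted to $f(S)\cap W$ near $y$.
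\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
By Remmert's Theorem $F(Z)$ is analytic of dimension $\rk(F|_Z)$ for each irreducible $Z$. So $F(S)$ is $Y$-definable by Proposition \ref{crit}.

To treat $F(E\cap S)$ it suffices to check that $E\cap X^\sigma$ is $X$-definable. Endow the reduced fiber product $T:=X\times_YX$ with the anti-involution $\sigma'(x,x'):=(\sigma(x'),\sigma(x))$. The diagonal embedding $\Delta:X\to T$ is invariant. The map $x\mapsto(x,\sigma(x))$ is a homeomorphism from $F^{-1}(Y^\tau)$ onto $T^{\sigma'}$ that takes $X^\sigma$ onto $T^{\sigma'}\cap\Delta(X)$. Therefore
$$
E\cap X^\sigma=\Delta^{-1}\big(\cl(T^{\sigma'}\setminus\Delta(X))\big),
$$
which is $X$-definable by Lemma \ref{def}(i). The last assertion is Lemma \ref{def}(iii).
\end{proof}

The same argument gives a criterion for real analytic maps.

\begin{cor}\label{critreal}
Let $f:X\to\R^\ell$ be a proper analytic map on a $C$-analytic set. The following are equivalent:
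\begin{itemize}
\item[(A)] $f$ preserves $C$-semianalytic sets.
\item[(B)] The image of each $C$-analytic subset of $X$ is $C$-semianalytic.
\item[(Z)] $\dim(\ol{f(Z)}^{\zar})=\dim(f(Z))$ for each irreducible $C$-analytic set $Z\subset X$.
\end{itemize}
\end{cor}
\begin{proof}
Clearly (A) implies (B). Assume (B) and pick $a\in\Reg(Z)$. By Lemma \ref{def}(ii), near $f(a)$ the set $f(Z)$ lies in a $C$-analytic set $W$ of dimension $\leq\dim(f(Z))$. The $C$-analytic set $Z\cap f^{-1}(W)$ has the dimension of $Z$, so it equals $Z$. This gives (Z).

Assume (Z), let $S\subset X$ be $C$-semianalytic and fix $y\in\R^\ell$. Finitely many global functions describe $S$ near the compact set $f^{-1}(y)$, so we may assume that they extend to $\widetilde X$. Repeat the proof of (b) $\Longrightarrow$ (a) for $F:\widetilde X\to Y$, where $Y$ is an invariant Stein neighborhood of $\R^\ell$. Condition (b) was used only to get \eqref{small}. If $\rk(F|_A)<d$, the $C$-analytic set $\cl(A)\cap X$ has image of dimension $<d$, and only finitely many of its irreducible components meet $f^{-1}(V)$. So (Z) provides $W'$ after shrinking $Y$ and $\widetilde X$. The induction requires finitely many such shrinkings, and (A) follows.
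\end{proof}

\subsection{Necessity of properness}
We need irreducible real hypersurfaces that go to infinity in a prescribed way. For related constructions in $\C^n$, without real structure, see \cite{d}.

\begin{lem}\label{steer}
Let $X$ be an irreducible Stein space of dimension $\geq2$ and let $a\in\Reg(X)\cap X^\sigma$. Let $\{U_k\}_{k\geq1}$ be a locally finite sequence of non-empty open subsets of $X$. Then there is an invariant irreducible hypersurface $H\subset X$ with $a\in\Reg(H)$ that meets infinitely many $U_k$.
\end{lem}
\begin{proof}
Let ${\mathcal V}$ be the real Fr\'echet space of invariant holomorphic functions on $X$ that vanish at $a$. Let ${\mathcal V}_j$ consist of those $g\in{\mathcal V}$ for which a path in
$$
H_g:=\{x\in\Reg(X):\ g(x)=0,\ d_xg\neq0\}
$$
joins $a$ to some $U_k$ with $k\geq j$. By the implicit function theorem ${\mathcal V}_j$ is open. We will prove that it is dense. Baire's Theorem then gives $g\in\bigcap_j{\mathcal V}_j$, and the unique irreducible component of $\{g=0\}$ through $a$ is the required $H$.

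Fix $g\in{\mathcal V}$ with $d_ag\neq0$ and an invariant holomorphically convex compact set $K$ containing $a$. We approximate $g$ on $K$ by elements of ${\mathcal V}_j$.

\step{1}{Joining $a$ to some $U_k$ inside a zero set.}
The manifold $O:=\Reg(X)\setminus K$ is connected. Indeed, on a connected normal Stein space of dimension $\geq2$ holomorphic functions extend across holomorphically convex compact sets \cite[Ch.I, \S\S3--4]{bs}, so the complement of such a set is connected. We apply this to the normalization of $X$.

The connected component of $a$ in $H_g$ meets $O$, because its closure is an analytic set of positive dimension and cannot be compact. Fix $k\geq j$ such that $U_k$ meets $O$.

For each $b\in O$ there are $\psi',\psi''\in\an(X)$ with independent differentials at $b$, whose moduli at $b$ exceed their maximum moduli on $K$. Any two points $b',b''$ close to $b$ are joined near $b$ by a path in $\{\psi'=\psi'(b')\}\cup\{\psi''=\psi''(b'')\}$. As $O$ is connected, we find $\psi_1,\ldots,\psi_s\in\an(X)$ with $\max_K|\psi_i|<1$ and a path in $O\cap\bigcup_i\{\psi_i=1\}$ from the component of $a$ in $H_g$ to $U_k$. For large $\mu$ the function
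$$
G:=g\prod_{i=1}^s(1-\psi_i^\mu)\big(1-(\ol{\psi_i\circ\sigma})^\mu\big)\in{\mathcal V}
$$
is close to $g$ on $K$ and $d_aG\neq0$. A path in $\{G=0\}\cap\Reg(X)$ joins $a$ to $U_k$.

\step{2}{We may assume that the divisor of $G$ on $\Reg(X)$ is reduced.}
By Cartan's Theorem A and Baire's Theorem there is $G'\in{\mathcal V}$ that vanishes on $\{G=0\}$, with order one along each irreducible component that meets $\Reg(X)$. The function $G/G'$ has countably many critical values on $\Reg(X)\setminus\{G'=0\}$. Along each of the previous components, $G+\veps G'$ has order one for all $\veps$ with at most one exception. Hence $G+\veps G'$ is reduced on $\Reg(X)$ for all real $\veps$ outside a countable set. Its zero set contains that of $G$, so we may replace $G$ by it, with $\veps$ small.

\step{3}{Smoothing.}
We may now choose the path from $a$ to $U_k$ so that it meets the critical set of $G$ only for finitely many interior values of the parameter, at points $b_1,\ldots,b_r$. Take $h\in{\mathcal V}$ with $h(b_i)\neq0$ for all $i$. The Milnor fiber of a reduced germ in at least two variables is connected \cite{km}, and this applies to $G/h$ at each $b_i$.

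Choose a Milnor ball at each $b_i$ and delete from the path a short interval, contained in that ball, around each passage through $b_i$. For small real $\veps\neq0$ the remaining pieces deform into paths in $H_{G-\veps h}$. The first starts at $a$ and the last ends in $U_k$. Consecutive pieces are joined inside the Milnor fibers $\{G/h=\veps\}$. Thus $G-\veps h\in{\mathcal V}_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $F$ is not proper. There is a sequence $\{x_k\}_{k\geq2}$ without accumulation points such that $y_k:=F(x_k)$ converges to some $y\in Y$. Embed a neighborhood of $y$ in an affine space, with $y=0$. Moving the $x_k$ slightly and omitting some of them, we assume $0<|y_k|<\frac12$. Choose a locally finite family of open neighborhoods $U_k$ of the $x_k$ such that $|F-y_k|<|y_k|^k$ on $U_k$.

We may assume: \emph{no complex curve germ at $y$ meets infinitely many of the sets $F(U_k)$.} Suppose that a germ $\Gamma$ does. Keep only the corresponding indices and replace $U_k$ by $U_k\setminus F^{-1}(\Gamma)$, which is non-empty because $\rk(F)\geq2$. If an irreducible curve germ $\Gamma'$ met infinitely many of the new sets $F(U_k)$, it would contain points $z_k\to0$ with
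$$
0<\operatorname{dist}(z_k,\Gamma)\leq2|y_k|^k\leq2(2|z_k|)^k.
$$
The first inequality gives $\Gamma'\cap\Gamma=\{0\}$, and then the others contradict the \L ojasiewicz inequality.

Applying Lemma \ref{steer} repeatedly, we obtain a real irreducible curve $Z\subset X$ that meets infinitely many $U_k$. Let $S$ be a non-trivial compact arc in $\Reg(Z)\cap X^\sigma$. It is $X$-definable, since $Z$ and the set of its two ends form an adapted family. Then $F(S)$ is $Y$-definable of dimension $\leq1$. Apply Lemma \ref{def}(ii) at the image of an interior point of $S$. As $Z$ is real, we find that $F(Z)$ lies in an analytic set $W\subset Y$ of dimension $\leq1$. The germ $W_y$ meets infinitely many $F(U_k)$, a contradiction.
\end{proof}

\section{Images of $C$-semianalytic sets under proper analytic maps}\label{s4}

In this section $X\subset\R^m$ is an irreducible $C$-analytic set of dimension $n$ and $f:X\to\R^\ell$ is a proper analytic map with complexification $F:\widetilde X\to\C^\ell$. Denote
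$$
E_0:=F^{-1}(\R^\ell)\setminus X.
$$
Then $f$ is real fibered if and only if $X\cap\cl(E_0)=\varnothing$.

A first example of a proper map with finite fibers that does not preserve $C$-semianalytic sets is given in \cite[Ex.6.1]{abf}. The following one shows the mechanism of our proof. It is modeled on Cartan's umbrella \cite[\S11]{c}.

\begin{example}
Let $f(x,y,z):=(x,y,z^3)$, a homeomorphism of $\R^3$ that extends to a proper map of $\C^3$. Consider the $C$-analytic surface
$$
S:=\{y=x\,a(z)\},\qquad a(z):=(1+z+z^2)^{\sqrt2}.
$$
Suppose that a non-zero $h(x,y,w)\in\an(\R^3)$ vanishes on $f(S)$. Let $\sum_jq_j(w)x^{\mu-j}y^j$ be its first non-zero homogeneous part in $(x,y)$. Then $\sum_jq_j(z^3)a(z)^j=0$. This identity continues along $z=te^{2\pi\sqrt{-1}/3}$ for $0\leq t<1$, because $z^3$ stays real. As $t\to1$ the non-zero terms have sizes $(1-t)^{k_j+j\sqrt2}$ with integers $k_j$, so they cannot cancel. Hence $\ol{f(S)}^{\zar}=\R^3$. As $S$ is a connected manifold, $f(S)$ is not $C$-semianalytic.
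\end{example}

In general we need a global complex curve to play the role of the $z$-axis, and a surface that twists transcendentally around it. When the curve lies in a fiber of $F$, the construction is a form of Osgood's example \cite[Ex.6.2]{abf}.

\subsection{Choice of the curve}

\begin{lem}\label{curve}
Let $p\in X\cap\cl(E_0)$. Assume that $p$ is not isolated in $F^{-1}(f(p))$ or that $f$ satisfies condition \emph{(Z)} of Corollary \emph{\ref{critreal}}. Then, after shrinking $\Omega$, there is a curve $C\subset\widetilde X$ such that $p\in\cl(C\cap E_0)$. In the first case we may take $C\subset F^{-1}(f(p))$.
\end{lem}
\begin{proof}
Put $y:=f(p)$. If $p$ is not isolated in $F^{-1}(y)$, cut this fiber with general hyperplanes through $p$ until it has dimension one at $p$. Let $C$ be an irreducible component through $p$. Its non-real points are dense in it and belong to $E_0$.

Assume now that $F$ is finite at $p$ and that (Z) holds. Take an analytic arc $\gamma$ with $\gamma(0)=p$ and $\gamma(t)\in E_0$ for $t>0$. Its holomorphic extension parametrizes an irreducible complex curve germ $C_p\subset\widetilde X_p$. If $C_p$ is not invariant, the closure of a small representative meets $\R^m$ only at $p$. This representative is closed in a smaller neighborhood of $\R^m$, and we are done.

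If $C_p$ is invariant, it is the complexification of a branch $\beta\subset X$. Let $Z$ be the smallest $C$-analytic set that contains $\beta$. It is irreducible and $C_p\subset\widetilde Z_p$. Put $d:=\dim(Z)$ and $W:=\ol{f(Z)}^{\zar}$. We may assume $\widetilde Z\subset\widetilde X$ and $F(\widetilde Z)\subset\widetilde W$. By (Z) we have $\dim(W)\leq d$, and finiteness of $F$ at $p$ gives $\dim(\widetilde W_y)=d$.

The branch $\beta$ does not lie in $f^{-1}(\Sing(W))$, for otherwise $f(Z)\subset\Sing(W)$. So $F(\gamma(t))\in\Reg(W)$ for small $t>0$. At these points $\gamma(t)$ the map $F:\widetilde Z\to\widetilde W$ is a finite map to a manifold of the same dimension, hence it is open.

Let $Q\subset\C^m$ be a small closed ball centered at $p$ with $Q\cap F^{-1}(y)=\{p\}$. By openness the subanalytic set $B:=F(\widetilde Z\cap E_0\cap Q)$ contains a neighborhood of $F(\gamma(t))$ in $W$ for each small $t>0$. Thus $\dim(B_y)=d$. Let $L$ be the algebraic set given by Lemma \ref{select} for $B\subset\widetilde W$. Then $\widetilde Z\cap F^{-1}(L)$ has dimension $\leq1$ at $p$ and contains points of $E_0$ that tend to $p$. Let $C$ be the union of its irreducible components through $p$.
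\end{proof}

\subsection{Construction of the surface}

\begin{prop}\label{surface}
Assume that $n\geq3$ and that there are a curve $C\subset\widetilde X$ and a point $p\in X\cap\cl(C\cap E_0)$. Then there is an irreducible $C$-analytic set $S\subset X$ of dimension $2$ such that $\ol{f(S)}^{\zar}=\ol{f(X)}^{\zar}$.
\end{prop}
\begin{proof}
\step{1}{Initial preparation.}
Take $K$ and $\pi:X'\to\widetilde X$ as in Lemma \ref{chain}. We may assume that $C$ is irreducible. Some irreducible component of $\pi^{-1}(C)$ is mapped onto $C$. Cutting it with hyperplanes of $\PP^q(\C)$, we get a curve $C'\subset X'$ with $\pi(C')=C$. As $\pi$ is proper, some $p'\in\pi^{-1}(p)$ is adherent to $C'\cap\pi^{-1}(E_0)$. Let $R\subset\Lambda\subset\Gamma$ be given by Lemma \ref{chain}(ii). Enlarge the curve $\Gamma$ so that it is invariant and contains $C'$.

Let ${\mathcal J}$ be the ideal sheaf of $\Gamma$ in $X'$. For large $e$ the map $\pi^*\pi_*{\mathcal J}(e)\to{\mathcal J}(e)$ is surjective above the compact set $K$ \cite[Ch.IV, Thm.2.1]{bs}. By Cartan's Theorem A on $\Omega$, finitely many global sections $s_1,\ldots,s_k$ generate ${\mathcal J}(e)$ on an open neighborhood $U$ of $\pi^{-1}(K)$. We may assume that $U$ is smooth and, taking real and imaginary parts, that the $s_j$ are invariant.

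Choose an analytic arc $\gamma$ in $C'$ with $\gamma(0)=p'$ and $\pi(\gamma(t))\in E_0$ for $t>0$. Rescaling the parameter and reordering coordinates, we arrange the following.
\begin{itemize}
\item $\gamma$ is holomorphic near $[0,1]$. Its values lie in a chart $(w_1,\ldots,w_n)$ of $U$ on which $\an(e)$ is trivial.
\item For $0<t\leq1$ the curve $\Gamma$ is smooth at $\gamma(t)$ and $(w_1\circ\gamma)'(t)\neq0$.
\item $F(\pi(\gamma(t)))\in\R^\ell$ for $0\leq t\leq1$.
\item If $z(t)$ is the first coordinate of $\pi(\gamma(t))$, then $|\operatorname{Im}z(t)|$ is strictly increasing on $[0,1]$.
\end{itemize}
The polynomial $\rho(x):=(x_1-z(1))(x_1-\ol{z(1)})$ is positive on $\R^m$. The function $\varrho:=\rho\circ\pi\circ\gamma$ vanishes on $[0,1]$ exactly at $t=1$.

\step{2}{The surface.}
Fix real numbers $\lambda_{ij}$, for $1\leq i\leq n-2$ and $1\leq j\leq k$, that together with $1$ are linearly independent over $\mathbb Q$. The functions $\rho^{\lambda_{ij}}$ extend holomorphically to an invariant neighborhood $\Omega_1\subset\Omega$ of $\R^m$. For a real matrix $c=(c_{ij})$ define on $\pi^{-1}(\Omega_1)$ the invariant sections
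$$
G_i:=\sum_{j=1}^k\big(c_{ij}+\rho^{\lambda_{ij}}\circ\pi\big)s_j,\qquad i=1,\ldots,n-2.
$$
Put $U_1:=U\cap\pi^{-1}(\Omega_1)$. We claim: \emph{for almost every $c$ the differentials of the $G_i$ are independent at all their common zeros in $U_1$, except for a discrete set.}

At each point of $U_1\setminus\Gamma$ some $s_j$ does not vanish. So the equations $G_i=0$ cut out transversally a submanifold of $(U_1\setminus\Gamma)\times\C^{(n-2)k}$. The critical values of its projection to $\C^{(n-2)k}$ lie in a countable union of locally closed complex submanifolds of positive codimension. This union meets $\R^{(n-2)k}$ in a null set, which settles the points outside $\Gamma$.

Next pick a smooth point of $\Gamma$ on each of the countably many irreducible components of $\Gamma\cap U_1$. At it the differentials of the $s_j$ span the conormal space of $\Gamma$, of dimension $n-1$. So those of the $G_i$ are independent there for $c$ outside a proper algebraic set. They are then independent outside a discrete subset of that component. The claim follows.

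Fix such a matrix $c$. Let $Z\subset\pi^{-1}(\Omega_1)$ be the union of the irreducible components of $\{G_1=\cdots=G_{n-2}=0\}$ that meet $U_1$. It has pure dimension $2$ and contains $\Lambda$. On $U_1$ it is a local complete intersection with isolated singularities, so \emph{$Z\cap U_1$ is normal} by Serre's criterion.

By Remmert's Theorem $\pi(Z)\cap\R^m$ is a $C$-analytic subset of $X$ of dimension $\leq2$. Choose $a\in R$ at which the differentials of the $G_i$ are independent. The point $a$ is real and $\pi$ is a local isomorphism there. So the real points of $Z$ near $a$ form a surface, which $\pi$ embeds in an irreducible component $S$ of $\pi(Z)\cap\R^m$. In particular $\dim(S)=2$.

\step{3}{Propagation along $\Lambda$.}
Suppose that $h\in\an(\R^\ell)$ vanishes on $f(S)$ but not on $f(X)$. Extend it to a complex neighborhood of $\R^\ell$. Then $H:=h\circ F\circ\pi$ is holomorphic near $\Lambda\cup\gamma([0,1])$.

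It vanishes on the real points of $Z$ near $a$, hence on the germ $Z_a$. As $\Lambda$ is connected and $Z$ is normal along $\Lambda$, the identity principle shows that \emph{$H$ vanishes on $Z_{p'}$}. On the other hand, \emph{$H$ does not vanish on $X'_{p'}$}. Otherwise it would vanish on $X'_a$ for the same reason. Then $h\circ f$ would vanish on an open subset of $\Reg(X)$, and hence on $X$.

\step{4}{Propagation along $\gamma$.}
In the chart of Step 1 put $\Theta(t,v):=\gamma(t)+(0,v)$, where $v\in\C^{n-1}$. For $0<t\leq1$ this is a local biholomorphism at $(t,0)$ that takes $\{v=0\}$ to $\Gamma$. Write
$$
s_j(\Theta(t,v))=l_j(t;v)+O(|v|^2),\qquad H(\Theta(t,v))=H_\mu(t;v)+O(|v|^{\mu+1}).
$$
Here $l_j$ is linear in $v$, while $H_\mu$ is homogeneous of degree $\mu$ in $v$ and not identically zero. All coefficients are analytic on the closed interval $[0,1]$. For $0<t\leq1$ the forms $l_j(t;\cdot)$ span the dual of $\C^{n-1}$.

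For an $(n-2)\times k$ matrix of variables ${\tt u}$, let $V(t;{\tt u})\in\C^{n-1}$ be the vector of signed maximal minors of the linear system
$$
\sum_{j=1}^k(c_{ij}+{\tt u}_{ij})\,l_j(t;v)=0,\qquad i=1,\ldots,n-2.
$$
When the system has maximal rank, this vector spans its line of solutions. For fixed $t\in(0,1]$ every system of $n-2\geq1$ linear forms arises for some value of ${\tt u}$. Hence $V(t;\cdot)$ is onto $\C^{n-1}$, and
$$
H_\mu(t;V(t;{\tt u}))=\sum_\beta q_\beta(t)\,{\tt u}^\beta
$$
is a non-zero polynomial in ${\tt u}$ with coefficients analytic on $[0,1]$.

For small $t>0$ the equations $G_i(\Theta(t,\cdot))=0$ define a smooth curve germ at $v=0$. Its tangent line is spanned by the value of $V(t;\cdot)$ at ${\tt u}_{ij}=\varrho(t)^{\lambda_{ij}}$. By Step 3 the function $H(\Theta(t,\cdot))$ vanishes on this germ. Therefore
$$
\sum_\beta q_\beta(t)\,\varrho(t)^{\langle\beta,\lambda\rangle}=0.
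$$
By analytic continuation this holds on $[0,1)$, for a continuous branch of $\log\varrho$. As $t\to1$, the modulus of a non-zero term is asymptotic to a positive constant times $1-t$ raised to the power
$$
\ord_1(q_\beta)+\ord_1(\varrho)\langle\beta,\lambda\rangle.
$$
Since $\ord_1(\varrho)\geq1$, these exponents are pairwise distinct by the choice of the $\lambda_{ij}$. The term with the least exponent dominates the others, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{manif}}

\begin{proof}[Proof of Theorem \ref{main}]
(vi) $\Longrightarrow$ (v). Assume $F^{-1}(\R^\ell)=X$. Choose a locally finite family of invariant compact sets $Q_i\subset\widetilde X$ whose interiors cover $X$, such that each $Q_i$ meets $X$ and $F(Q_i)$ has diameter $\leq1$. As $f$ is proper, the family $\{F(Q_i)\}$ is locally finite. So $F$ is proper on $Q:=\bigcup_iQ_i$.

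The closed set $F(\partial Q)$ misses $\R^\ell$, hence it misses an invariant Stein neighborhood $Y$ of $\R^\ell$. Then $F:\Int(Q)\cap F^{-1}(Y)\to Y$ is proper. Its fibers are compact analytic subsets of $\C^m$, so they are finite and its source is Stein.

(v) $\Longrightarrow$ (iv). We have $f_*\an_X\otimes_\R\C=(F_*\an_{\widetilde X})|_N$, and direct images of coherent sheaves under finite holomorphic maps are coherent.

(iv) $\Longrightarrow$ (iii). Write a $C$-analytic subset as $Z=\{g=0\}$ with $g\in\an(X)$. The function $g$ is a unit in $(f_*\an_X)_y$ if and only if it has no zero on $f^{-1}(y)$. So $f(Z)$ is the support of the coherent sheaf $f_*\an_X/g\,f_*\an_X$, and it is $C$-analytic.

The implication (iii) $\Longrightarrow$ (ii) is trivial, and (i) $\Longleftrightarrow$ (ii) is part of Corollary \ref{critreal}. So far we have not used the hypothesis on the dimension.

(ii) $\Longrightarrow$ (vi). Condition (Z) holds by Corollary \ref{critreal}. If $f$ is not real fibered, Lemma \ref{curve} and Proposition \ref{surface} give an irreducible $C$-analytic surface $S$ with $\dim(\ol{f(S)}^{\zar})\geq\dim(f(X))\geq3$. This contradicts (Z).
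\end{proof}

\begin{proof}[Proof of Corollary \ref{manif}]
(i) A local diffeomorphism is real fibered. The converse is the analytic counterpart of \cite[Thm.2.19]{ks}, and we follow the same idea. In local coordinates, let $F:(\C^n,0)\to(\C^n,0)$ satisfy $F^{-1}(\R^n)=\R^n$. Its fiber over $0$ is real, so $F$ is finite.

Let $e\in\R^n\setminus\{0\}$. The germ $F^{-1}(\C e)$ is given by $n-1$ equations, so it contains an irreducible curve germ. Let $\gamma$ be an injective parametrization of it and write $F\circ\gamma=\phi\,e$, where $\phi\neq0$. The germ $\phi^{-1}(\R)$ has $2\ord_0(\phi)$ half-branches. It is contained in $\gamma^{-1}(\R^n)$, which is a point or a smooth arc. Hence $\phi'(0)\neq0$, and $e$ lies in the image of $d_0F$. So $d_0F$ is invertible, and (i) follows from Theorem \ref{main}.

(ii) If $F$ is finite at $p\in M$, it is proper between arbitrarily small invariant neighborhoods of $p$ and $f(p)$. A given semianalytic set is definable on a small enough neighborhood of $p$. So the `if' part follows from Theorem \ref{direct} and the properness of $f$, as in \cite[Rem.1.2]{abf}.

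Suppose now that $p\in M$ is not isolated in its complex fiber. Lemma \ref{curve} gives a curve $C$ in that fiber. Carry out Steps 1 and 2 of the proof of Proposition \ref{surface} with $X=M$, $X'=\widetilde X$ and an arc $\Lambda=R$ through $p$. Assume that $f(Z\cap M)$ is semianalytic. Its germ at $f(p)$ then lies in an analytic germ of dimension $\leq2$. As $f$ has rank $\geq3$ on a dense set, some germ $h$ at $f(p)$ vanishes on $f(Z\cap M)$ while the germ of $h\circ f$ at $p$ is non-zero.

The map $F$ is constant on $\gamma([0,1])$, so $H:=h\circ F$ is holomorphic near this arc. Taking $a\in R$ close to $p$, we see as in Step 3 that $H$ vanishes on $Z_p$. Step 4 gives a contradiction.
\end{proof}

\section{Maps with images of dimension at most two}\label{s5}

Let $f$ be non-constant on a branch. We can write $f(\gamma(t))=\delta_0(\pm t^k)$, where $\gamma$ parametrizes the branch and both $\gamma$ and $\delta_0$ are real analytic arcs with injective complexifications. If $k$ is odd, the image is a whole branch. If $k$ is even, the branch is folded and $f(\gamma(t))=\delta(t^2)$ for an analytic arc $\delta$. Since analytic sets of dimension $\leq1$ are $C$-analytic, we deduce:

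\smallskip
$(*)$ \emph{If a proper analytic map on a real analytic curve folds no branch, then its image is $C$-analytic.}
\smallskip

To exploit a folded branch we thicken it to a surface. The tool is a case of Tougeron's implicit function theorem \cite{to}, whose short proof we include.

\begin{lem}\label{wedge}
Let $V\subset\R^m$ be an irreducible $C$-analytic set and let $g:\R^m\to\R^2$ be analytic. Let $\alpha:(\R,0)\to V$ be an analytic arc such that, for $t\neq0$, the point $\alpha(t)$ belongs to $\Reg(V)$ and $g|_V$ is a submersion at it. Then there is $\kappa\geq0$ such that for each integer $\mu>2\kappa$ there is an analytic germ $\Psi:(\R^2,0)\to V$ with
$$
g(\Psi(t,v))=g(\alpha(t))+(0,t^\mu v)\quad\text{and}\quad\Psi(t,v)\equiv\alpha(t)\mod t^{\mu-\kappa}v.
$$
\end{lem}
\begin{proof}
Complete $g$ to a map $G:\R^m\to\R^m$ by adding $m-\dim(V)$ elements of $\ideal(V)$ and $\dim(V)-2$ linear forms. Choose them so that the Jacobian matrix $D(t)$ of $G$ at $\alpha(t)$ has determinant $J(t)\not\equiv0$, and put $\kappa:=\ord_0(J)$. Taylor's formula gives
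$$
G(\alpha+Jw)=G(\alpha)+JDw+J^2P(t,w),\qquad P(t,w)=O(|w|^2).
$$
Let $e_2$ be the second vector of the standard basis. By the implicit function theorem the equation
$$
w+\adj(D)P(t,w)=t^\mu J^{-2}v\,\adj(D)e_2
$$
has an analytic solution $w(t,v)$ divisible by $t^{\mu-2\kappa}v$. Multiplying by $JD$, we see that $\Psi:=\alpha+Jw$ satisfies $G(\Psi)=G(\alpha)+t^\mu v\,e_2$.

For small $t\neq0$ the chosen elements of $\ideal(V)$ define $V$ near $\alpha(t)$. So $\Psi$ takes values in $V$ near $(t,0)$, and hence everywhere by the identity principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By Corollary \ref{critreal} we must decide when (Z) holds. It is automatic for the sets $Z$ with $\dim(f(Z))=0$, because closed discrete sets are $C$-analytic. This proves (i), so let $r=2$.

Assume the conditions in (ii). Then (Z) holds for $X$ and for the irreducible curves contained in $\Sigma$. Any other irreducible $C$-analytic curve meets $\Sigma$ in a discrete set, so none of its branches is folded, and $(*)$ applies.

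Conversely, assume (Z). Then $W$ is irreducible of dimension $2$. Define
$$
\Sigma:=\Sing(X)\cup f^{-1}(\Sing(W))\cup\{x\in\Reg(X):\ \rk(d_xf)<2\},
$$
which is a proper $C$-analytic subset of $X$. We claim: \emph{each branch folded by $f$ lies in $\Sigma$.}

The claim implies the statement. Near a point outside $\Sigma$ the map $f:X\to W$ is, in suitable coordinates, the projection onto the first two of them. If $\dim(X)\geq3$, it folds the branch $(t^2,0,t,0,\ldots,0)$, so $\dim(X)=2$. Then the irreducible components of $\Sigma$ have dimension $\leq1$, and (Z) applies to them.

To prove the claim, suppose that $\gamma$ parametrizes a folded branch not contained in $\Sigma$, with $f(\gamma(t))=\delta(t^2)$.

\step{1}{Thickening the branch.}
Choose a linear map $\lambda=(\lambda_1,\lambda_2):\R^\ell\to\R^2$ such that $\lambda_1\circ\delta$ is not constant and $\lambda|_W$ is a local diffeomorphism at $\delta(s)$ for small $s\neq0$. For large $\mu$, apply Lemma \ref{wedge} to $(W,\lambda,\delta)$ with exponent $\mu$ and to $(X,\lambda\circ f,\gamma)$ with exponent $2\mu$. We obtain germs $\Phi:(\R^2,0)\to W$ and $\Psi:(\R^2,0)\to X$ such that
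$$
\lambda(\Phi(s,v))=\lambda(\delta(s))+(0,s^\mu v),\qquad f(\Psi(t,v))=\Phi(t^2,v).
$$
Indeed, both sides of the second identity have the same image under $\lambda$. So they agree near $(t,0)$ for small $t\neq0$, and hence everywhere.

\emph{Near the origin, $\Psi$ is injective on $\{t\neq0\}$.} If $\Psi(t,v)=\Psi(t',v')$, applying $\lambda\circ f$ gives first $t'=\pm t$ and then $v'=v$. Moreover,
$$
\Psi(t,v)-\Psi(-t,v)=\gamma(t)-\gamma(-t)+O(|t|^{2\mu-\kappa}).
$$
This is non-zero for small $t\neq0$ if $\mu$ is large, because $\gamma(t)-\gamma(-t)$ has finite order.

\step{2}{A curve that violates \emph{(Z)}.}
For small $\veps>0$ put
$$
\theta(v):=(\veps^2-v^2)(2\veps-v)^{\sqrt2},\qquad O:=\{(t,v):\ t^2=\theta(v),\ |v|\leq\veps\}.
$$
The oval $O$ is a compact connected analytic manifold, and by Step 1 the map $\Psi$ folds none of its branches. By $(*)$ the set $Z:=\Psi(O)\subset X$ is a $C$-analytic curve. It is irreducible because $O$ is connected.

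Let $h\in\an(\R^\ell)$ vanish on $f(Z)$. Then $h(\Phi(\theta(v),v))=0$ for $|v|\leq\veps$, and by analytic continuation for $-\veps\leq v<2\veps$. Expand $h\circ\Phi$ at $(0,2\veps)$ in powers of $s$ and $u:=2\veps-v$. Along $s=\theta(v)$ the monomial $s^iu^j$ has size $u^{i\sqrt2+j}$. If the series were non-zero, its unique monomial with least exponent would dominate the sum of all the others as $u\to0^+$. Hence $h\circ\Phi=0$.

Thus $\ol{f(Z)}^{\zar}$ contains the image of $\Phi$, which has dimension $2$. This contradicts (Z) and proves the claim.
\end{proof}

\end{document}
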